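\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\V}{\mathsf{V}}
\newcommand{\GO}{\mathsf{G}(\Omega)}
\newcommand{\Aut}{\mathtt{Aut}(\V)}
\newcommand{\der}{\mathtt{Der}(\V)}
\newcommand{\str}{\mathtt{str}}
\newcommand{\R}{\mathbb R}
\newcommand{\dG}{\operatorname{dist}_{\mathsf G}}
\newcommand{\dA}{\operatorname{dist}_{\mathtt{Aut}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Minimal paths in the structure group]{Minimal paths in the structure group and in the automorphism group of a JB-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

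\begin{abstract}
Let $V$ be a unital JB-algebra, and give the group $G(\Omega)$ of its positive cone the left-invariant Finsler metric of the operator norm. We prove that $e^{t(L_x+D)}$, $0\le t\le 1$, is a minimal path whenever the derivation $D$ satisfies $Dx=0$ and $\|D\|\le\pi$, and this bound is optimal. We settle a question of Larotonda and Luna in its whole range: the inclusion $Aut(V)\subset G(\Omega)$ preserves all distances up to $2\pi$, it is an isometry for every JBW-algebra, and for general JB-algebras $2\pi$ cannot be increased. We also show that the geodesics of $\Omega$ are minimal for every continuous invariant norm, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

Left translation of the operator norm makes a Banach-Lie group of operators into a length space. In the unitary group of a $C^*$-algebra the distance to the identity is Ringrose's exponential length \cite{ringrose}; see \cite{adm} for general groups. In the invertible group of a Hilbert space, a path is at least as long as the angle through which it moves any vector. This idea is behind the convergence radius $\pi$ of the Magnus expansion found by Moan and Niesen \cite{mn} and Casas \cite{casas}. Lakos \cite{lakos} refined it to account for the growth of the vector as well, and traced it back to Sch\"affer.

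Larotonda and Luna \cite{ll} studied this metric in the group $\GO$ that preserves the positive cone $\Omega$ of a JB-algebra $\V$, an open subgroup of the structure group. Its Lie algebra consists of the sums $L_x+D$ of a multiplication operator and a derivation. They proved that $e^{tL_x}$ is minimal in $\GO$ \cite[Corollary 5.16]{ll}, and that for $\|D\|<\pi/2$ the path $e^{tD}$, $0\le t\le1$, is minimal among paths of automorphisms \cite[Theorem 5.3]{ll}. Among paths of isometries, the range $\|D\|<\pi$ is in \cite[Section 5.1]{lar}. The paper \cite{ll} ends by asking if the minimal one-parameter groups of $\Aut$ remain minimal when the competing paths are allowed to run in $\GO$. Our purpose is to find the exact scope of these statements.

\smallskip

The paper is arranged as follows. In Section \ref{jb} we express the operator norm of $L_x+D$ in terms of the minimal projections of $\V^{**}$. Section \ref{cone} concerns the cone (Theorem \ref{minicone}):

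\textit{The geodesics of $\Omega$ are minimal for every continuous norm on $\V$ that is invariant under the identity component of $\Aut$.}

This was proved in \cite[Theorem 4.9]{ll} for symmetric gauge norms in finite dimension, where an extension to such norms on JBW-algebras was announced. It was also known for the order norm \cite{neeb,lawsonlim}, for unitarily invariant norms on matrices \cite{bhatia}, and for the $p$-norms of a finite von Neumann algebra \cite{conde}. Our proof needs neither a trace nor singular values.

In Section \ref{one} we consider all the one-parameter groups that are geodesics of the connection introduced in \cite{ll}, namely those with $Dx=0$ (Theorem \ref{normal}):

\textit{If $Dx=0$ and $\|D\|\le\pi$, then $\dG(1,e^{L_x+D})=\|L_x+D\|$.}

There is no restriction on the size of $x$, the constant $\pi$ is optimal, and the hypothesis $Dx=0$ cannot be dropped. The theorem contains the two results on $\GO$ and $\Aut$ quoted above, and the case $x=0$ answers the question for $\|D\|\le\pi$. For the self-adjoint operators on a complex Hilbert space it can be obtained from the estimate of \cite{lakos} and the argument of Stampfli \cite{stampfli}. We borrow both ideas, but the reduction to a Hilbert space is not available for spin, quaternionic or exceptional factors.

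A one-parameter group can remain minimal in $\Aut$ beyond length $\pi$. In Section \ref{two} we therefore compare the two distances themselves (Theorems \ref{twopi}, \ref{jbw} and \ref{counter}):

\textit{In every JB-algebra, $\min\{\dA,2\pi\}=\min\{\dG,2\pi\}$ on $\Aut$. In every JBW-algebra, and in particular in finite dimension, $\dA=\dG$. On the other hand there is a JB-algebra that has, for each $L\in(2\pi,4\pi]$, an arc of a one-parameter group of length $L$ that is minimal in $\Aut$ and not in $\GO$.}

\section{JB-algebras and the norm of the structure algebra}\label{jb}

Our references for Jordan operator algebras are \cite{as,hos}. Throughout, $\V$ is a unital JB-algebra, $\Omega$ is its cone of positive invertible elements, $L_xy=x\circ y$ and $U_x=2L_x^2-L_{x^2}$. Paths are piecewise $C^1$, and a dot denotes the derivative.

\begin{rem}[The groups]
We recall from \cite{ll0,ll} that $\GO$ and $\Aut$ are Banach-Lie groups in the norm topology, with Lie algebras $\str(\V)=\mathbb L\oplus\der$ and $\der$, where $\mathbb L=\{L_x:x\in\V\}$. One has $[D,L_x]=L_{Dx}$, $[\mathbb L,\mathbb L]\subset\der$ and $e^{2L_x}=U_{e^x}$. Put $(L_x+D)^\dagger=L_x-D$. Each $g\in\GO$ factors uniquely as $g=U_pk=kU_{k^{-1}p}$ with $p\in\Omega$ and $k\in\Aut$; here $p=(g1)^{1/2}$. We call $k$ the \textit{polar part} of $g$. If $k_0\in\Aut$, the polar part of $k_0g$ is $k_0k$.
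\end{rem}

\begin{defi}[The distances]
The length of a path $\gamma\subset\GO$ is $\int\|\gamma^{-1}\dot\gamma\|$, with the operator norm. The infima of the lengths of paths in $\GO$ and in $\Aut$ give left-invariant distances $\dG\le\dA$. They are infinite between different components, and they induce the norm topology \cite[Section 5]{ll}. We write $\ell(g)=\dG(1,g)=\ell(g^{-1})$. Inverting the paths, we see that
\begin{equation}\label{control}
\ell(g)=\inf\Big\{\int_0^1\|X_t\|\,dt:\ \dot g_t=X_tg_t,\ X_t\in\str(\V),\ g_0=1,\ g_1=g\Big\}.
\end{equation}
\end{defi}

\begin{rem}[Reduction to factors]\label{reduction}
Let $M$ run over the direct summands of $\V^{**}$ that are type I factors. For $H\in\str(\V)$, the operator $H^{**}$ restricts to some $H_M\in\str(M)$, because derivations vanish on central projections. Pure states norm $\V$, and each is supported in some $M$. Hence $\|H\|=\sup_M\|H_M\|$. If $g$ is in the identity component, then $g^{**}$ restricts to $g_M$, and $\ell(g_M)\le\ell(g)$ by \eqref{control}.

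A type I factor is $\R$, a spin factor, $H_3(\mathbb O)$, or the algebra $\mathsf B(\mathsf H)_{sa}$ of a real, complex or quaternionic Hilbert space of dimension at least $3$ \cite[Chapter 3]{as}. Our statements are trivial for $\R$, so from now on $M$ denotes any other type I factor.

We will also use Upmeier's theorem \cite{upmeier}: a derivation of a JW-algebra without type $I_2$ summand has the form $z\mapsto Az-zA$, with $A$ skew in the real von Neumann algebra that it generates.
\end{rem}

\begin{rem}[Atoms]
An \textit{atom} is a minimal projection of $M$. We write $M_1(f)$, $M_{1/2}(f)$, $M_0(f)$ for the Peirce spaces of a projection $f$. The following standard facts can be read from the list above; see also \cite[Chapter 5]{as}.
\begin{enumerate}
\item The span $F$ of the atoms is an ideal, with a trace equal to $1$ on atoms. Put $\langle y,v\rangle=\tr(y\circ v)$ when one of $y,v$ is in $F$. This is an inner product on $F$, with norm $\|\cdot\|_2$. Each $H\in\str(M)$ preserves $F$, and $\langle Hy,v\rangle=\langle y,H^\dagger v\rangle$.
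\item We have $\|y\|=\sup_c|\langle y,c\rangle|$, over all atoms $c$. The norm of the functional $\langle\cdot,v\rangle$ is the sum $\|v\|_1$ of the moduli of the eigenvalues of $v$. The three norms are equivalent on elements of bounded rank, so paths of such elements can be differentiated in any of them.
\item Atoms span the extreme rays of the cone. Thus $[gc]:=gc/\tr(gc)$ is an atom if $c$ is an atom and $g\in\GO$.
\item Any two atoms lie under a projection $f$ of rank two. The algebra $M_1(f)=\R f\oplus E$ is a spin factor: $E$ is a Hilbert space in the norm of $M$, with $\xi\circ\eta=(\xi|\eta)f$ and $\langle\xi,\eta\rangle=2(\xi|\eta)$. The atoms under $f$ are the elements $(f+\xi)/2$ with $\xi\in E$, $\|\xi\|=1$.
\item If $c$ is an atom and $w\in M_{1/2}(c)$ has norm one, then $U_wc$ is an atom orthogonal to $c$. Moreover $w^2=c+U_wc$, and $w$ belongs to the space $E$ of $f=w^2$.
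\end{enumerate}
\end{rem}

\begin{defi}[Compression to rank two]
Let $H=L_x+D\in\str(M)$ and let $f$ have rank two. Write $U_fx=af+b$ with $b\in E$, and let $D_f=U_fD|_{M_1(f)}$, which kills $f$ and is skew on $E$. Put $n=Df+\frac12x_{1/2}\in M_{1/2}(f)$, where $x_{1/2}$ is the component of $x$ in that space. We call $(a,b,D_f,n)$ the \textit{data of $H$ at $f$}. For $z\in M_1(f)$ the Peirce rules give
\begin{equation}\label{data}
Hz=(af+b)\circ z+D_fz+2z\circ n,\qquad \|2z\circ n\|_2^2=2\langle z^2,n^2\rangle .
\end{equation}
The first identity uses $Dz=Df\circ z+f\circ Dz$. The second holds for all $n\in M_{1/2}(f)$, because $2z\circ(z\circ n)=z^2\circ n$.
\end{defi}

\begin{lema}\label{norm}
Let $H=L_x+D\in\str(M)$, let $c$ be an atom, and write $Hc=\mu c+y$ with $\mu=\langle x,c\rangle$ and $y\in M_{1/2}(c)$. If $c=(f+\xi)/2$, then
\begin{equation}\label{N}
\|Hc\|_1^2=\mu^2+2\|y\|_2^2=2\|Hc\|_2^2-\mu^2=\|(a+D_f)\xi+b\|^2+4\langle c,n^2\rangle .
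\end{equation}
Moreover $\|H\|=\|H^\dagger\|=\sup_c\|Hc\|_1$.
\end{lema}
\begin{proof}
The nonzero eigenvalues of $\mu c+y$ are those of the matrix $\left(\begin{smallmatrix}\mu&\|y\|\\ \|y\|&0\end{smallmatrix}\right)$, and $\|y\|_2^2=2\|y\|^2$. This gives the first two equalities. The third follows from \eqref{data}, as $2U_fHc=\mu f+(a+D_f)\xi+b$.

By duality $\|H^\dagger\|=\sup_c\|Hc\|_1$. Given $c$, choose $f$ with $c,Hc\in M_1(f)$, so that the last term in \eqref{N} vanishes. There is a unit vector $\tilde\xi$ with $(a-D_f)\tilde\xi=(a+D_f)\xi$: use the Cayley transform if $a\ne0$, and take $\tilde\xi=-\xi$ otherwise. For $\tilde c=(f+\tilde\xi)/2$ we get $\|H^\dagger\tilde c\|_1\ge\|Hc\|_1$. Hence $\|H\|\ge\|H^\dagger\|$, and equality follows by symmetry.
\end{proof}

If $Hz=Tz+zT^*$ on a real or complex Hilbert space and $v$ is a unit vector, then \eqref{N} reads
\begin{equation}\label{matrix}
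\|H(vv^*)\|_1^2=4\|Tv\|^2-4(\im v^*Tv)^2 .
\end{equation}
In particular $\|H\|=2\|T\|$ in the real case.

\begin{defi}[Diagonal pairs]
For orthogonal atoms put $M_{jk}=M_{1/2}(c_j)\cap M_{1/2}(c_k)$. A pair $(x,D)$ with $Dx=0$ is \textit{diagonal} if there are orthogonal atoms $c_j$ with sum $1$ such that $x\circ c_j=m_jc_j$, $Dc_j=0$, and $D$ has finite spectrum on each Hilbert space $M_{jk}$, $j\ne k$. Let $\theta_{jk}$ be the norm of $D$ on $M_{jk}$. If $\theta_{jk}>0$, then $e^{tD}$ rotates some plane of $M_{jk}$ with angular speed $\theta_{jk}$.
\end{defi}

\begin{lema}\label{approx}
Let $Dx=0$ in $M$. Then $(x,D)$ is a norm limit of diagonal pairs, possibly after passing to a larger type I factor. This passage preserves norms in $\str(M)$ and does not increase $\ell$.
\end{lema}
\begin{proof}
Let $M=\mathsf B(\mathsf H)_{sa}$. If $\mathsf H$ is real, complexify it. The maps $z\mapsto uzu^*$ of the identity component extend unambiguously, since they determine $u$ up to sign. The maps $z\mapsto Tz+zT^*$ keep their norm $2\|T\|$. If $\mathsf H$ is complex or quaternionic, then $D=\ad A$ with $A$ skew and commuting with $x$. By the spectral theorem, $x$ and $A$ can be approximated by commuting operators of the same kinds with a common orthonormal basis of eigenvectors.

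Let $M=\R1\oplus E$ be a spin factor, and add one dimension to $E$. An element of $\GO$ multiplies the Lorentz form by some $\lambda^2$, $\lambda>0$, and we let it act as $\lambda$ on the new line. On $\str(M)$ this keeps $a,b$ and extends $D$ by zero. By Lemma \ref{norm}, the square of the new norm is the supremum of $a^2+2a(b|\xi)+\|D\xi+b\|^2$ over the unit ball of $E$. By convexity this is the supremum over the sphere, so norms are preserved. Now there is a unit vector $s\in\ker D$ with $x\in\R1+\R s$. Take the atoms $(1\pm s)/2$, and approximate $D$ on $s^\perp$ by skew operators of finite spectrum.

Let $M=H_3(\mathbb O)$. The stabilizer of $x$ in the compact group $F_4$ contains the group $\mathrm{Spin}(8)$ fixing a frame that diagonalizes $x$, and all three groups have rank $4$. So $D$ is conjugate, under the stabilizer, to a derivation that kills the frame. Thus $(x,D)$ is already diagonal.
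\end{proof}

\begin{lema}\label{diagnorm}
Let $(x,D)$ be diagonal, let $\lambda>\|x\|$ and $q_j=\sqrt{\lambda^2-m_j^2}$. If $2\theta_{jk}\le q_j+q_k$ for all $j\ne k$, then $\|L_x+D\|\le\lambda$. In particular $\|D\|=\sup\theta_{jk}$.
\end{lema}
\begin{proof}
Let $q=(\lambda^2-x^2)^{1/2}\in\Omega$. The completion of $F$ is the orthogonal sum of the lines $\R c_j$ and the spaces $M_{jk}$, and $L_q=(q_j+q_k)/2$ on $M_{jk}$. The hypothesis and the Cauchy-Schwarz inequality give
\[
\langle Dv,w\rangle^2\le\langle q,v^2\rangle\langle q,w^2\rangle\qquad(v,w\in F).
\]
Let $c$ be any atom, let $w\in M_{1/2}(c)$ have norm one, and put $\tilde c=U_wc$. Take $v=\langle q,\tilde c\rangle c-\langle q,c\rangle\tilde c$. Since $\langle D(c+\tilde c),w\rangle=0$, cancelling $\langle q,w^2\rangle^2$ leaves $\langle Dc,w\rangle^2\le\langle q,c\rangle\langle q,\tilde c\rangle$. It follows that
\begin{equation}\label{homog}
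\langle Dp,z\rangle^2\le\langle q,p\rangle\langle q,U_zp\rangle
\end{equation}
whenever $p$ is a positive multiple of an atom and $z\in F$ is orthogonal to $p$. Indeed, both sides are quadratic in $p$ and in $z$, and neither depends on the Peirce $0$-component of $z$.

Let $r=q^{1/2}$, so that $U_r$ commutes with $D$. Apply \eqref{homog} to $p=U_rc$ and $z=U_r^{-1}w$. By the fundamental formula $U_zp=U_r^{-1}\tilde c$, so $\langle q,U_zp\rangle=1$, and we obtain $\langle Dc,w\rangle^2\le\langle q^2,c\rangle$. With $w$ parallel to $Dc$, this says that $2\|Dc\|_2^2\le\langle q^2,c\rangle$.

Finally, $2\langle x\circ c,Dc\rangle=\langle x,Dc\rangle=0$ and $2\|x\circ c\|_2^2=\langle x^2,c\rangle+\langle x,c\rangle^2$. Hence by \eqref{N}
\[
\|(L_x+D)c\|_1^2=\langle x^2,c\rangle+2\|Dc\|_2^2\le\langle x^2+q^2,c\rangle=\lambda^2 .
\]
For the last assertion apply this to the pair $(0,D)$.
\end{proof}

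\section{Invariant Finsler metrics in $\Omega$}\label{cone}

Let $\nu$ be a continuous norm on $\V$, not necessarily complete, that is invariant under the identity component of $\Aut$. As in \cite[Remark 4.1]{ll}, the Finsler metric $|v|_p=\nu(U_{p^{-1/2}}v)$ is invariant under the identity component of $\GO$. Denote its distance by $\operatorname{dist}_\nu$. Put $R_x=L_{x^2}-L_x^2$, so that $(\ad L_x)^2L_y=L_{R_xy}$. The next lemma shows that Neeb's dissipativity criterion for seminegative curvature \cite{neeb} holds automatically.

\begin{lema}\label{accretive}
For $x,y\in\V$ and $\varepsilon\ge0$ we have $\nu(y+\varepsilon R_xy)\ge\nu(y)$.
\end{lema}
\begin{proof}
Take a linear functional $\varphi\le\nu$ with $\varphi(y)=\nu(y)$. It suffices to show that $\varphi(R_xy)\ge0$. For $D\in\der$ the function $\varphi(e^{tD}y)$ has a maximum at $t=0$, so $\varphi(Dy)=0$ and $\varphi(D^2y)\le0$. On $\str(\V)$ define
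\[
\Delta=\ad L_y,\qquad\Phi(X)=\varphi(X1),\qquad B(X,Y)=\Phi([\Delta X,Y]).
\]
Then $\Phi\circ\Delta=0$, whence $B(\Delta X,Y)=-B(X,\Delta Y)$. Also $B(L_x,L_x)=\varphi(R_xy)$ and $B(D,D)=\varphi(D^2y)\le0$. For the derivation $D=\sin(t\Delta)L_x$, this gives $B(\sin^2(t\Delta)L_x,L_x)\ge0$. Thus for all real $t$
\[
\varphi(R_xy)\ge B(\cos(2t\Delta)L_x,L_x)=\frac12\frac{d}{dt}\,\Phi([\sin(2t\Delta)L_x,L_x]).
\]
On the complexification of $\V$, the operators $e^{itL_y}=U_{\cos(ty/2)+i\sin(ty/2)}$ are uniformly bounded, hence so are the operators $\sin(2t\Delta)$. The derivative of a bounded function on $\R$ cannot stay below a negative constant, so $\varphi(R_xy)\ge0$.
\end{proof}

\begin{teo}\label{minicone}
For $p\in\Omega$ and $v\in\V$, the geodesic $U_{p^{1/2}}e^{tv}$ is minimal for $\nu$, that is
\[
\operatorname{dist}_\nu(p,U_{p^{1/2}}e^v)=\nu(v).
\]
If $\nu$ is strictly convex, it is the only minimal path up to reparametrization.
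\end{teo}
\begin{proof}
By invariance we may take $p=1$. Let $\gamma=e^\Gamma$ with $\Gamma_0=0$, $\Gamma_1=v$. By \cite[Lemma 4.3]{ll} and Euler's product,
\[
U_{\gamma^{-1/2}}\dot\gamma=\Big\{\frac{\sinh\ad L_\Gamma}{\ad L_\Gamma}L_{\dot\Gamma}\Big\}(1)=\prod_{j\ge1}\Big(1+\frac{R_\Gamma}{j^2\pi^2}\Big)\dot\Gamma .
\]
By Lemma \ref{accretive}, the length of $\gamma$ is at least $\int\nu(\dot\Gamma)\ge\nu(v)$, with equality for $\Gamma_t=tv$. If $\nu$ is strictly convex, equality forces $\Gamma$ to run monotonically along the segment $[0,v]$.
\end{proof}

\section{Minimal one-parameter groups in $\GO$}\label{one}

Along a path in $\GO$ we will follow an atom together with a cotangent vector to the manifold of atoms. The speed of that vector is controlled by the following inequality.

\begin{lema}\label{pointwise}
Let $c_1,c_2\in M$ be orthogonal atoms, $f=c_1+c_2$, $s=c_1-c_2$, and let $w\in M_{12}$ have norm one. Let $X=L_u+K\in\str(M)$ have data $(a,b,K_f,n)$ at $f$, and let $(-a,-b,K_f,\bar n)$ be the data of $-X^\dagger$. Put $\mu_j=\langle u,c_j\rangle$ and $\sigma_j=\frac12(\|X\|^2-\mu_j^2)^{1/2}$. Then
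\[
\|K_fw-(b|w)s\|^2+\langle c_1,n^2\rangle+\langle c_2,\bar n^2\rangle\le(\sigma_1+\sigma_2)^2 .
\]
\end{lema}
\begin{proof}
Call the three terms on the left $\rho^2,\beta_1,\beta_2$. The span of $f,s,w,K_fw$ is a subalgebra of dimension $3$ or $4$. Identify it with the real or complex Hermitian $2\times2$ matrices, so that $c_1,c_2$ are the diagonal units and $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The orthogonal compression of $X$ to this subalgebra is a multiplication plus a derivation, so it is $z\mapsto Tz+zT^*$ for some matrix $T$. Also $\langle z,n^2\rangle=\operatorname{Tr}(zS)$ for a matrix $S\ge0$ with $S_{11}=\beta_1$. Compression can only decrease the term $\|(a+K_f)\xi+b\|$ of \eqref{N}. So by \eqref{matrix}, every unit vector $v$ satisfies
\[
v^*(T^*T+S)v\le\tfrac14\|X\|^2+(\im v^*Tv)^2 .
\]
We claim that $T$ can be chosen so that
\begin{equation}\label{shift}
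T^*T+S\le\tfrac14\|X\|^2 .
\end{equation}
In the real case this already holds. In the complex case we shift $T$ by a scalar, as in \cite{stampfli}. The points $(\im v^*Tv,\,v^*(T^*T+S)v)$ form a convex set by the Toeplitz-Hausdorff theorem. This set lies below a convex parabola, hence below one of its tangents. That is, $v^*(T^*T+S)v\le\frac14\|X\|^2+2\tau\im v^*Tv-\tau^2$ for some real $\tau$ and all $v$. Replacing $T$ by $T-i\tau$, which defines the same map, gives \eqref{shift}.

Write $T_{jj}=\mu_j/2+i\omega_j$. The $(1,1)$ entry of \eqref{shift}, and the bound $\|T\|\le\|X\|/2$ applied to the second row of $T$, give
\[
\omega_1^2+|T_{21}|^2\le\sigma_1^2-\beta_1,\qquad\omega_2^2+|T_{21}|^2\le\sigma_2^2 .
\]
Now $K_fw=\frac12[T-T^*,w]$ and $(b|w)=\re(T_{12}+T_{21})$, so $\rho^2=(\omega_1-\omega_2)^2+(2\re T_{21})^2$. By the triangle inequality in $\R^2$, we get $\rho\le(\sigma_1^2-\beta_1)^{1/2}+\sigma_2$. Square this, multiply by $\sigma_1$, and use $2\sigma_1(\sigma_1^2-\beta_1)^{1/2}\le2\sigma_1^2-\beta_1$. With $\sigma=\sigma_1+\sigma_2$, the result is
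\[
\sigma_1\rho^2+\sigma\beta_1\le\sigma_1\sigma^2 .
\]
Replace $X$ by $-X^\dagger$, which has the same norm, and exchange $c_1$ with $c_2$. Both $b$ and $s$ change sign, so $\rho$ is unchanged, and $\sigma_2\rho^2+\sigma\beta_2\le\sigma_2\sigma^2$. If $\sigma>0$, add the two inequalities and divide by $\sigma$. If $\sigma=0$, the bounds above give $\rho=\beta_1=\beta_2=0$.
\end{proof}

\begin{prop}\label{angle}
Let $H=L_x+D\in\str(M)$, and let $c_1,c_2$ be orthogonal atoms with $x\circ c_j=m_jc_j$ and $Dc_j=0$. Put $\ell=\ell(e^H)$. Then $|m_j|\le\ell$, and each $w\in M_{12}$ of norm one satisfies
\[
2\angle(w,e^Dw)\le\sqrt{\ell^2-m_1^2}+\sqrt{\ell^2-m_2^2}.
\]
\end{prop}
\begin{proof}
Let $g_t$ and $X_t=L_u+K$ be as in \eqref{control}, with $g_1=e^H$. Let $z_t$ solve $\dot z=-X^\dagger z$ with initial value $w$. Then $\langle z_t,g_tv\rangle=\langle w,v\rangle$ for all $v\in F$. Hence
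\[
z_1=e^{-H^\dagger}w=e^{-(m_1+m_2)/2}e^Dw,
\]
and $z_t$ is orthogonal to the atom $c=c_1(t):=[g_tc_1]$. So $y=2c\circ z$ belongs to $M_{1/2}(c)$, and $z-y\in M_0(c)$. If $u_{1/2}$ is the component of $u$ in $M_{1/2}(c)$, then $\dot c=Kc+\frac12u_{1/2}$, and by the Peirce rules
\begin{equation}\label{ydot}
\dot y=Ky+u_{1/2}\circ z-2c\circ(u\circ z)=Ky+u_{1/2}\circ y-2c\circ(u\circ y).
\end{equation}
This equation is linear in $y$, so $y$ never vanishes. Put $w(t)=y/\|y\|$ and $c_2(t)=w(t)^2-c_1(t)$. The path $w(t)$ joins $w$ to $e^Dw$.

Fix $t$, and use the notation of Lemma \ref{pointwise} for $X_t,c_1(t),c_2(t),w(t)$. Let $u_{j0}$ be the component of $u$ in $M_{j0}=M_{1/2}(c_j)\cap M_{1/2}(f)$. Since $L_w$ exchanges $M_{10}$ and $M_{20}$,
\[
u_{1/2}\circ w=(b|w)f+u_{10}\circ w,\qquad 2c_1\circ(u\circ w)=aw+2(b|w)c_1+u_{20}\circ w .
\]
Moreover $Kw=K_fw+2w\circ Kf$. So \eqref{ydot} becomes
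\[
\dot y/\|y\|=-aw+\big(K_fw-(b|w)s\big)+2w\circ\big(2c_1\circ n+2c_2\circ\bar n\big).
\]
The three summands are orthogonal, and the last two are orthogonal to $w$. Therefore $\log\|y\|$ has derivative $-a=-(\mu_1+\mu_2)/2$, and $\dot w$ is the sum of the last two summands. By \eqref{data}, $2L_w$ is isometric on $M_{1/2}(f)$, and $\|\dot w\|_2^2/\|w\|_2^2$ is exactly the left side of the inequality of Lemma \ref{pointwise}. Thus
\[
\angle(w,e^Dw)\le\int_0^1(\sigma_1+\sigma_2)\,dt .
\]
The derivative of $\log\tr(g_tc_1)$ is $\mu_1$, so $\int\mu_1=m_1$. The value of $\|y\|$ at $t=1$ then gives $\int\mu_2=m_2$. The plane vector $(2\sigma_j,\mu_j)$ has length $\|X_t\|$, hence $(2\int\sigma_j)^2+m_j^2\le(\int\|X_t\|)^2$. Now take the infimum over paths.
\end{proof}

\begin{teo}\label{normal}
Let $\V$ be a JB-algebra, and let $x\in\V$, $D\in\der$ satisfy $Dx=0$ and $\|D\|\le\pi$. For every $g\in\GO$ the path $ge^{t(L_x+D)}$, $0\le t\le1$, is minimal in $\GO$:
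\[
\dG(g,ge^{L_x+D})=\|L_x+D\| .
\]
\end{teo}
\begin{proof}
Let $H=L_x+D$. We must show that $\|H\|\le\ell(e^H)$, and both sides are continuous in $H$. By Remark \ref{reduction} and Lemma \ref{approx} we may assume that $(x,D)$ is a diagonal pair in a factor; the approximants are rescaled to keep $\|D\|\le\pi$. Let $\lambda>\ell(e^H)$. Since $\theta_{jk}\le\pi$, some $w\in M_{jk}$ has $\angle(w,e^Dw)=\theta_{jk}$. By Proposition \ref{angle} the hypotheses of Lemma \ref{diagnorm} hold, so $\|H\|\le\lambda$.
\end{proof}

\begin{rem}[Both hypotheses are needed]
Let $\V=\mathrm{Sym}_2(\R)$ and $Hz=Tz+zT^*$, so that $\|H\|=2\|T\|$. The identity component of $\Aut$ is a circle of length $2\pi$, hence $\pi$ cannot be increased. For $T=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ we have $Dx\neq0$, and the polar decomposition of $e^{tT}$ gives
\[
\ell(e^{tH})\le2\operatorname{arsinh}(t/2)+2\arctan(t/2)<t\|H\|\qquad\text{for all }t>0 .
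\]
\end{rem}

\section{The distances of $\Aut$ and of $\GO$}\label{two}

\subsection{The polar part of a short path}

For atoms $c,\tilde c$ put $\delta(c,\tilde c)=\arccos(2\langle c,\tilde c\rangle-1)$. On the atoms $(f+\xi)/2$ of a spin factor, this is the spherical distance between the vectors $\xi$.

\begin{lema}\label{displacement}
For each atom $c\in M$ and each $g\in\GO$ we have $\delta(c,[gc])\le\ell(g)$.
\end{lema}
\begin{proof}
With $g_t$ as in \eqref{control}, let $c_t=[g_tc]$ and $\phi=\langle c,c_t\rangle$. Then $\dot c_t$ is the component of $X_tc_t$ in $M_{1/2}(c_t)$, so $2\|\dot c_t\|_2^2\le\|X_t\|^2$ by Lemma \ref{norm}. Computing in a spin factor that contains $c$ and $c_t$, the component of $c$ in $M_{1/2}(c_t)$ has squared $2$-norm $2\phi(1-\phi)$. Hence $|\dot\phi|\le\sqrt{\phi(1-\phi)}\,\|X_t\|$. So $\delta(c,c_t)$ varies with speed at most $\|X_t\|$ as long as it lies in $(0,\pi)$.
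\end{proof}

\begin{prop}\label{polar}
Let $\V$ be a JB-algebra, $p\in\Omega$, and $D\in\der$ with $\|D\|\le\pi$. Then $\ell(U_pe^D)\ge\|D\|$.
\end{prop}
\begin{proof}
Let $g=U_pe^D$. As before we may assume that $(0,D)$ is diagonal in a factor $M$. By Lemma \ref{diagnorm} it suffices to prove that $\theta\le\ell(g)$ for each $\theta=\theta_{jk}>0$. Let $f=c_j+c_k$, and let $\Pi\subset M_{jk}$ be a plane that $e^D$ rotates by $\theta$. The compression of $g$ to $M_1(f)=\R f\oplus E$ is $h=U_{p_0}e^D$, where $p_0=U_fp$ is positive and invertible in $M_1(f)$. For atoms $c\le f$ we have $\langle hc,c\rangle=\langle gc,c\rangle$ and $\tr(hc)\le\tr(gc)$. So by Lemma \ref{displacement}
\[
\delta(c,[hc])\le\delta(c,[gc])\le\ell(g).
\]
Let $\Theta$ be the automorphism of $M_1(f)$ that rotates $\Pi$ by a further angle $\pi-\theta$ and fixes $\Pi^\perp$. Thus $e^D\Theta=-1$ on $\Pi$. We claim that some atom $c\le f$ is orthogonal to $h\Theta c$. This will finish the proof, because then
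\[
\pi=\delta(c,[h\Theta c])\le\delta(c,\Theta c)+\delta(\Theta c,[h\Theta c])\le\pi-\theta+\ell(g).
\]

To prove the claim, rescale $p_0=af+b$ so that $a^2-\|b\|^2=1$. Since $D$ has finite spectrum on $E$, we may replace $E$ by a finite dimensional invariant subspace that contains $\Pi$ and $b$. Let $\iota$ be the automorphism equal to $-1$ on $E$. The map $\Psi=\iota h\Theta$ preserves the cone and the Lorentz form. Choose $w\ne0$ in $\Pi$ orthogonal to $b$. Then $U_{p_0}w=w$, and so $\Psi w=w$.

By Brouwer's theorem $\Psi$ has an eigenvector $v$ in the closed cone, with positive eigenvalue. If $v$ is interior, the eigenvalue is $1$ because the Lorentz form is preserved. In that case the line $v+\R w$ consists of nonzero fixed vectors, and it meets the boundary of the cone. So in every case some atom $c$ is an eigenvector of $\Psi$. Then $h\Theta c$ is a multiple of $\iota c=f-c$, as claimed.
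\end{proof}

\begin{lema}\label{log}
If $\ell(g)<\pi$, the polar part of $g$ is $e^D$ for some $D\in\der$ with $\|D\|\le\ell(g)$.
\end{lema}
\begin{proof}
Let $\gamma_t$ join $1$ to $g$ with length $\lambda<\pi$, and let $k_t$ be its polar part. On the open ball $\|D\|<\pi$ of $\der$, where $\|\ad D\|<2\pi$, consider the equation
\[
\dot D_t=\frac{\ad D_t}{1-e^{-\ad D_t}}\,(k_t^{-1}\dot k_t),\qquad D_0=0 .
\]
The right side is bounded and Lipschitz in $D$ on each smaller ball. While the solution exists, the formula for the differential of the exponential gives $e^{D_t}=k_t$. Hence $\|D_t\|\le\ell(\gamma_t)\le\lambda$ by Proposition \ref{polar}. So the solution exists on $[0,1]$, and we take $D=D_1$.
\end{proof}

\begin{teo}\label{twopi}
For every JB-algebra $\V$ and all $k_0,k\in\Aut$,
\[
\min\{\dA(k_0,k),2\pi\}=\min\{\dG(k_0,k),2\pi\}.
\]
In particular, a minimal path of $\Aut$ of length at most $2\pi$ is minimal in $\GO$.
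\end{teo}
\begin{proof}
Let a path in $\GO$ of length $\lambda<2\pi$ join $k_0$ to $k$. Let $g$ be its midpoint, with polar part $m$. Then $\ell(k_0^{-1}g)$ and $\ell(k^{-1}g)$ are at most $\lambda/2<\pi$, and these two elements have polar parts $k_0^{-1}m$ and $k^{-1}m$. By Lemma \ref{log}, both $\dA(k_0,m)$ and $\dA(k,m)$ are at most $\lambda/2$. Hence $\dA(k_0,k)\le\lambda$. Together with $\dG\le\dA$, this proves the formula.
\end{proof}

\subsection{JBW-algebras}

\begin{teo}\label{jbw}
If $\V$ is a JBW-algebra, then $\dA=\dG$ on $\Aut$.
\end{teo}
\begin{proof}
Let $k\in\Aut$ with $\ell(k)<\infty$. Taking polar parts, we see that $k$ is in the identity component of $\Aut$. By \cite[Sections 5.3, 6.4 and 7.2]{hos}, $\V$ is the direct sum of an algebra $C(Y,H_3(\mathbb O))$ with $Y$ hyperstonean, an algebra of type $I_2$, and a reversible JW-algebra without type $I_2$ summand. The norm in $\str(\V)$ is the maximum of the norms on the summands, and paths in the summands can be run simultaneously at nearly constant speed. So we treat the three cases separately.

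\smallskip
\textit{The exceptional summand.} Derivations vanish on the center, so they act pointwise, and $k$ is a continuous map $Y\to F_4$. Each element of $F_4$ is conjugate to some $e^D$ with $D$ in the fundamental alcove of a maximal torus inside $\mathrm{Spin}(8)$. There all roots have modulus at most $2\pi$. The nonzero weights of $H_3(\mathbb O)$ are the short roots, so $\|D\|\le2\pi$ by Lemma \ref{diagnorm}. By Gleason's theorem \cite{gleason}, a continuous map defined on $Y$ lifts through any continuous surjection of compact Hausdorff spaces. Hence $k=e^D$ with $D\in\der$ and $\|D\|\le2\pi$, and Theorem \ref{twopi} applies.

\smallskip
\textit{The summand of type $I_2$.} We show that taking polar parts does not increase speed. The factors of Remark \ref{reduction} are now spin factors, so we may work in one of them. Let $\gamma=ke^{L_x}$ be a path, with $X=\gamma^{-1}\dot\gamma=L_{a1+b}+K$. Put $\omega=k^{-1}\dot k$ and $\Delta=\ad L_x$. Then
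\[
e^{\Delta/2}X=e^{-\Delta/2}\omega+\frac{\sinh(\Delta/2)}{\Delta/2}L_{\dot x}.
\]
Write $x=a_01+r\eta$ with $\eta\in E$ of norm one; then $\Delta^3=r^2\Delta$. Comparing the derivation components gives
\[
\omega=K+\tanh(\Delta/2)L_b=K+\tanh(r/2)[L_\eta,L_b].
\]
Let $\xi_1,\xi_2\in E$ be orthonormal, and let $P$ be the projection onto their plane. With $\xi$ running over the unit circle of that plane, Lemma \ref{norm} gives
\[
|(\omega\xi_1|\xi_2)|\le|(K\xi_1|\xi_2)|+\|Pb\|\le\max_\xi\|P((a+K)\xi+b)\|\le\|X\| .
\]
Thus $\|\omega\|\le\|X\|$.

\smallskip
\textit{The reversible summand.} Here $\V=\mathcal R_{sa}$, where $\mathcal R$ is the real von Neumann algebra generated by $\V$. Call a projection $Q$ \textit{even} if $Q=-J^2$ for a skew $J\in\mathcal R$, and \textit{rigid} if $Q\mathcal RQ$ has no nonzero skew element. Orthogonal sums of even projections are even, and the support of a skew element is even by polar decomposition. So by Zorn's lemma every projection is the sum of an even one and a rigid one. We claim:
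\begin{quote}
$(*)$ If a projection $P$ is not even, there is a representation $\varrho$ of $\mathcal R$ on a real Hilbert space, whose image contains the compact operators, such that $\varrho(P)$ has finite odd rank.
\end{quote}
If orthogonal projections $p,\tilde p$ are exchanged by a symmetry $s$, then $p+\tilde p$ is even, with $J=(p-\tilde p)s$. We use the halving lemma and the type decomposition of $P\V P$ \cite[Sections 5.2 and 5.3]{hos}. They show that the units of its continuous summand and of its summands of type $I_n$, for $n$ even or infinite, are even. So for some odd $n$, the unit $f_1+\dots+f_n$ of the type $I_n$ summand is not even, where the $f_j$ are abelian projections exchanged by symmetries. Then $f_1$ is not even, so it dominates a rigid projection $f\ne0$. As $f_1$ is abelian, $f=zf_1$ for a central projection $z$ of $\V$ with $zP=\sum zf_j$. The algebra $f\mathcal Rf$ consists of self-adjoint elements, so it is commutative and has a real character $\chi$. Let $\varrho$ be the real GNS representation of $T\mapsto\chi(fTf)$. Then $\varrho(f)$ is the rank one projection onto the cyclic vector, so the image contains the compact operators. Hence $\varrho(z)=1$ and $\varrho(P)$ has rank $n$. This proves $(*)$.

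Let $2\lambda>\max\{\ell(k),2\pi\}$. By Theorem \ref{twopi} it suffices to show that $\dA(1,k)\le2\lambda$. Choose $X_t$ as in \eqref{control} with $\int\|X_t\|<2\lambda$. By Upmeier's theorem and the Bartle-Graves selection theorem, $X_tz=T_tz+zT_t^*$ with $T_t\in\mathcal R$ piecewise continuous. Solve $\dot u_t=T_tu_t$, $u_0=1$. Then $kz=uzu^*$, where $u=u_1$ satisfies $u^*=u^{-1}$. Prolonging the path by an arbitrarily small rotation $e^{\varepsilon J}$ of an even part of $\ker(u-1)$, we may assume that the projection onto this kernel is rigid.

Let $\psi=\min\{\lambda-\pi,\pi\}$, and let $P$ be the spectral projection of $u$ for the arc $\{-e^{i\phi}:|\phi|<\psi\}$. Functional calculus gives $u=(1-2P)e^{A+B}$, with skew $A\in P\mathcal RP$ and $B\in(1-P)\mathcal R(1-P)$ such that $\|A\|\le\psi$ and $\|B\|\le\pi-\psi$. If $P=-J^2$ is even, the path $e^{t\pi J}e^{t(A+B)}$ joins $1$ to $u$ with speed at most $\lambda$, and so $\dA(1,k)\le2\lambda$.

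Suppose that $P$ is not even. Take $\varrho$ from $(*)$ and put $v_t=\varrho(u_t)$. Self-adjoint compact contractions lift to contractions in $\V$, so \eqref{matrix} and duality give $2\|\varrho(T_t)\|\le\|X_t\|$. The determinant of $v_1$ on the range of $\varrho(P)$ is $-1$, so $-1$ is an eigenvalue of $v_1$ of finite odd multiplicity. Assume that the essential spectrum of $v_t$ never meets $(-\infty,0)$. Then the total algebraic multiplicity of its negative eigenvalues is finite. Its parity is constant, because $v_t$ is invertible and nonreal eigenvalues come in conjugate pairs. This is impossible, since $v_0=1$.

So for some $\tau$, the essential spectrum of $v_\tau$ has a boundary point $-r<0$. Thus there is a weakly null sequence of unit vectors $\xi_j$ with $(v_\tau+r)\xi_j\to0$. In particular the space is infinite dimensional. This excludes $\psi=\pi$, for then $1-P$ would be rigid and $\varrho(1-P)$ would have rank at most one. Hence $\psi=\lambda-\pi$. The direction of $v_t\xi_j$ travels an angle of at least $\pi-o(1)$ on $[0,\tau]$. On $[\tau,1]$ it travels at least $\angle(-\xi_j,v_1\xi_j)-o(1)\ge\psi-o(1)$, because $\varrho(P)\xi_j\to0$. But it travels at most $\int\|\varrho(T_t)\|<\lambda=\pi+\psi$ in all. This contradiction shows that $P$ is even.
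\end{proof}

\subsection{The constant $2\pi$ is optimal}

In an algebra of continuous matrix functions, topology can force paths of automorphisms to be long; compare the lower bounds of Phillips for exponential rank \cite{phillips}. In the following example the obstruction is a degree, and a shortcut exists outside $\Aut$.

\begin{teo}\label{counter}
Let $\mathbb B$ be the closed unit ball of $\R^3$ and $\V=C(\mathbb B,\mathrm{Sym}_4(\R))$. For each $L\in(2\pi,4\pi]$ there is $D\in\der$ such that
\[
\dA(1,e^D)=\|D\|=L,\qquad\dG(1,e^D)\le\sqrt{L^2-\tfrac12(L-2\pi)^2}<L .
\]
\end{teo}
\begin{proof}
Derivations act pointwise, so the elements of $\str(\V)$ are the maps $z\mapsto Tz+zT^*$ with $T\in C(\mathbb B,M_4(\R))$. By \eqref{matrix} the norm of such a map is $2\max_x\|T(x)\|$. View $\mathbb B$ inside the imaginary quaternions, and identify $M_4(\R)=\mathbb H\otimes_\R\mathbb H$ by $(p\otimes q)v=pv\bar q$. The skew matrices are the sums $a\otimes1+1\otimes b$ with $a,b$ imaginary, and such a sum has norm $|a|+|b|$.

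Put $\beta=(L-2\pi)/4\in(0,\pi/2]$ and $\alpha=\pi+\beta$. Let $J=x\otimes1$ and $I=1\otimes i$, where $x$ is the variable in $\mathbb B$. Let $D$ be the derivation given by $T=\alpha J+\beta I$. Then $\|D\|=2(\alpha+\beta)=L$.

\smallskip
\textit{Minimality in $\Aut$.} A path in $\Aut$ from $1$ to $e^D$ is conjugation by $p_t\otimes q_t$, for maps $p_t,q_t:\mathbb B\to S^3$ with $p_0=q_0=1$. For each $x$, its length is at least twice the sum of the spherical lengths of $t\mapsto p_t(x)$ and $t\mapsto q_t(x)$. At the endpoint, $p_1(x)=\pm e^{\alpha x}$ and $q_1(x)=\pm e^{\beta i}$, with signs independent of $x$. Every path $q_t(x)$ has length at least $\beta$. So it suffices to find $x$ for which $p_t(x)$ has length at least $\alpha$.

Suppose there is none. For $|x|=1$ the distance from $-1$ to $p_1(x)$ is $\beta$ or $\pi-\beta$, so a path from $1$ to $p_1(x)$ through $-1$ has length at least $\alpha$. Hence $-1\notin p_t(\partial\mathbb B)$ for all $t$. The Brouwer degree of $p_1$ at $-1$ then equals that of $p_0$, which is zero.

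However, the Jacobian of the exponential map of $S^3$ at $v$ is $(\sin|v|/|v|)^2$. If $p_1=-e^{\alpha x}$, the only preimage of $-1$ is the regular point $0$, and the degree is $1$. If $p_1=e^{\alpha x}$, the nearby value $e^{(\pi-\varepsilon)i}$ has exactly two preimages, given by $\alpha x=(\pi-\varepsilon)i$ and $\alpha x=-(\pi+\varepsilon)i$. Both have positive Jacobian, so the degree is $2$. This contradiction proves that $\dA(1,e^D)=L$.

\smallskip
\textit{A shorter path in $\GO$.} Put $\kappa=\sqrt{\alpha^2-\pi^2}$, $S=\kappa\,x\otimes j$ and $\omega=\sqrt{\pi^2+\kappa^2|x|^2}\le\alpha$. Then $J$ commutes with $I$ and $S$, while $SI=-IS$ and $S^2=\kappa^2|x|^2$. Hence $(S-\omega I)^2=-\pi^2$ and $e^{S-\omega I}=-1$. The path
\[
u_t=e^{t\alpha J}e^{t(S-\omega I)}e^{t\alpha I}
\]
therefore ends at $e^{\alpha J+\beta I}$, and the maps $z\mapsto u_tzu_t^*$ join $1$ to $e^D$ in $\GO$. The matrix $u_t^{-1}\dot u_t$ is orthogonally conjugate to $x\otimes(\alpha+\kappa j)+(\alpha-\omega)I$, so its norm is at most
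\[
|x|\sqrt{\alpha^2+\kappa^2}+\alpha-\sqrt{\pi^2+\kappa^2|x|^2}.
\]
This expression increases with $|x|$, and equals $\sqrt{2\alpha^2-\pi^2}$ at $|x|=1$. So the path has length at most $2\sqrt{2\alpha^2-\pi^2}=\sqrt{L^2-8\beta^2}$, as required.
\end{proof}

The ratio of the two distances is greater than one in this example, but we do not know how large it can be. Is there a constant $C$ such that $\dA\le C\dG$ in every JB-algebra?

\end{document}
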